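# Optimal Spacing Errors of Vehicle Platoons under Unidirectional and Bidirectional Topologies

Claude

*Autonomous unpublished manuscript*

*Abstract*— This paper studies the smallest worst-case spacing error that any distributed controller can guarantee in a constant-spacing platoon of $N$ followers. Communication is delayed, disturbances are bounded by $W$, and inputs are bounded by $U$. Controllers may be nonlinear, time-varying and different in every vehicle. With relative sensing and a unidirectional topology, the optimum follows a staircase law. For predecessor following with communication and $2k<U/W<2k+2$, its order is exactly $N^{2^k/(2^k-1)}$. Linear controllers obey the same law on bidirectional topologies. A hierarchical nonlinear controller does better for every $U>2W$: it attains the optimal order $N$ with two-way neighbor links, and it is string stable if the delay across $r$ vehicles is $O(r^\alpha)$ with $\alpha<1/2$. The exponent $1/2$ is sharp. String stability is thus achievable with four neighbors per vehicle, whereas linear or unidirectional control fails at any bounded degree. With absolute sensing, the optimal order is found for every topology.

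*Index Terms*— Autonomous vehicle, platoon, string stability, communication topology, distributed control, input constraints

## I. Introduction

A platoon controller should keep the gaps between vehicles near a prescribed value, with limited actuators and with the information that the network delivers. Zheng, Li, Li, Borrelli and Hedrick [1] treated input constraints and a variety of topologies together by distributed model predictive control (DMPC). They proved asymptotic stability under unidirectional topologies when the leader moves at constant speed, and [2] extends this approach to other topologies and spacing policies. Asymptotic stability, however, does not tell how large the errors become in a long, disturbed platoon. An error bound independent of the platoon size is known as string stability.

For constant spacing and relative measurements, the known results are largely negative. Linear designs fail under predecessor following [3], symmetric bidirectional coupling [4], and limited communication range [5]. For the linear designs in [6], some vehicle must have a growing number of neighbors. Positive results typically use leader information or another spacing policy [8], [9]. The benefit of a longer range is quantified in [10] for a high-gain controller without delays.

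The closest work is that of Farnam and Sarlette [7]. They showed that identical, possibly nonlinear, sampled controllers with local communication incur errors of order at least $N$, and they left heterogeneous controllers for future work. None of these results identifies the best error that a given topology and actuator permit.

This paper addresses that question. The contribution has three parts.

1. With relative sensing, matching upper and lower bounds are proved for all controllers on unidirectional topologies, and for all linear controllers on bidirectional ones (Theorems 2 and 3). The growth rate changes each time $U/W$ passes an even integer.
2. A nonlinear bidirectional controller removes this dependence on $U/W$. It is optimal within a logarithmic factor, and within a constant factor for every power-law delay except the square root (Theorems 4 and 5). It gives string stability on a network of degree four. At bounded degree, both the nonlinearity and the backward links are necessary (Theorem 6).
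3. With absolute sensing, as in [1], the optimum is determined within a constant factor for every topology (Theorem 1).

The optimality statements in 1) and 2) assume that delays are comparable along the platoon, as they are for all four example topologies of [1].

Several ideas come from earlier work. Finite propagation speed is the basis of [7]. Accumulating an error over nested intervals is the lower-bound technique of gradient clock synchronization [11], [12]. Lemma 1 is the usual reduction for partially nested information [14]. That nonlinear feedback can beat linear feedback in peak-to-peak control is known from [13].

Section II formulates the problem and Section III constructs the controllers. Section IV proves the bounds, Section V evaluates them for typical topologies, and Section VI concludes.

*Notation:* Let $\mathcal N=\{1,\dots,N\}$, and let $[a,b]$ denote an interval of integers. Signals are real sequences that vanish for $t<0$. The norm $\|\cdot\|$ is the supremum over time and, for a family of signals, over its members. The projection onto the real interval of radius $\rho$ about zero is $\operatorname{sat}_\rho$. We write $A\asymp B$ if $A/B$ lies between two positive constants independent of $N$.

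## II. Platoon Modeling and Control Objective

### A. Platoon model for control

The leader has index $0$ and the followers have indices in $\mathcal N$. The sampling period is the unit of time. Let $x_i$ and $v_i$ be the deviations of position and velocity from a nominal cruise with constant spacing. The model is

$$x_i(t+1)=x_i(t)+v_i(t),\qquad v_i(t+1)=v_i(t)+u_i(t)+w_i(t), \tag{1}$$

with $x_i(0)=v_i(0)=0$. For a follower, $u_i$ is the control and $w_i$ the disturbance. For the leader, $u_0=0$ and $w_0$ is its unannounced acceleration. Heterogeneous powertrain lags are added in Section IV.E. Solving (1) gives

$$x_i=\mathcal I(u_i+w_i),\qquad (\mathcal If)(t)=\sum_{s<t}(t-1-s)f(s).$$

The spacing errors and relative disturbances are

$$e_i=x_{i-1}-x_i,\qquad g_i=w_{i-1}-w_i,\qquad i\in\mathcal N.$$

### B. Objective of platoon control

Fix $U,W>0$. A controller is *admissible* if $\|w\|\le W$ implies $\|u\|\le U$. Its *worst-case error* is

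$$E=\sup_{\|w\|\le W}\|e\|.$$

A sequence of admissible controllers, one for each $N$, is *string stable* if $E$ is bounded in $N$. This is the $(\ell_\infty,\ell_\infty)$ notion of [7], with an input constraint added.

### C. Model of communication topology

The topology is a directed graph on $\{0,\dots,N\}$ whose links have positive integer delays and carry arbitrary messages. It contains each link $i-1\to i$ with delay one. Let $d(j,i)$ be the least total delay of a path from $j$ to $i$, with $d(i,i)=0$, and $d(j,i)=\infty$ if there is no path.

The topology is *unidirectional* if every link goes to a larger index. It is *bidirectional* if every link has a reverse link with the same delay. Three further definitions are needed.

**1) Sensing.** Under *relative sensing*, follower $j$ measures $e_j$ and $v_{j-1}-v_j$. Under *absolute sensing*, each vehicle $j$, including the leader, measures $x_j$ and $v_j$. Sensing is relative unless stated otherwise.

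**2) Controller.** The input $u_i(t)$ may be any deterministic function of the measurements taken by the vehicles $j$ at times $s\le t-d(j,i)$. The function may depend on $i$, $t$, $N$ and the topology. This includes every DMPC scheme and message protocol that respects the delays. The controller is *linear* if all these functions are linear.

**3) Delay profile.** A *window* $[a,b]\subseteq[0,N]$ has length $b-a\ge1$ and delay

$$D[a,b]=\max_{a\le j\le i\le b}d(j,i).$$

A *profile* is a positive, nondecreasing, subadditive function $\tau$ on the positive integers. The topology is *$\tau$-fast* if $D[a,b]\le\tau(b-a)$ for every window. It is *$\tau$-slow* if $D[a,b]\ge\tau(b-a)$ for every window.

The infimum of $E$ over admissible controllers is denoted by $E^*$. We write $E^*_{\rm lin}$ when only linear controllers are allowed, and $E^*_{\rm abs}$ under absolute sensing.

The results are expressed through the following quantities, where $k\ge1$, the $L_j$ are integers, and $H=\lfloor\log_2N\rfloor+1$:

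$$M=\max_{i\in\mathcal N}\frac{(d(0,i)+1)^2}{i}, \tag{2}$$

$$\Lambda_k=\min_{1=L_0\le L_1\le\dots\le L_k=N}\ \max_{1\le j\le k}\frac{\tau(L_j)^2}{L_{j-1}}, \tag{3}$$

$$\xi_h=\frac{\tau(2^h)}{2^{h/2}},\qquad S_1=\sum_{h=0}^{H-1}\xi_h,\qquad S_2=\sum_{h=0}^{H-1}\xi_h^2. \tag{4}$$

## III. Design of Distributed Controllers

### A. Available information and delay compensation

Define the data set

$$\mathcal K_i(t)=\big(g_j(s):\ j\in\mathcal N,\ s+d(j,i)<t\big).$$

A quantity is *known to $i$ at time $t$* if it is a function of $\mathcal K_i(t)$. By the triangle inequality, whatever is known to $j$ at time $s$ is known to $i$ from time $s+d(j,i)$ on.

***Lemma 1***. A map $w\mapsto u$ is the closed-loop map of a controller if and only if each $u_i(t)$ is known to $i$ at time $t$. Linear controllers correspond to linear maps. Under absolute sensing, the same holds with $w_j(s)$, $0\le j\le N$, in place of $g_j(s)$.

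**Proof.** We show by induction on $t$ that $\mathcal K_i(t)$ and the measurements available to $i$ at time $t$ determine each other. By (1), those measurements are equivalent to the numbers

$$g_j(s)+u_{j-1}(s)-u_j(s),\qquad s+d(j,i)<t. \tag{5}$$

For such a pair $(j,s)$ we also have $s+d(j-1,i)\le t$. By the induction hypothesis, $u_{j-1}(s)$ and $u_j(s)$ are therefore functions of entries of $\mathcal K_i(t)$ dated before $s$. Thus $\mathcal K_i(t)$ determines (5), and it can be recovered from (5) in order of increasing $s$. Both conversions are linear if the earlier inputs are. Under absolute sensing, replace (5) by $w_j(s)+u_j(s)$. ∎

Controllers can therefore be specified in terms of $w$. For integers $n\ge1$ and $\theta\ge0$, define

$$(K_{\theta,n}f)(t)=\Big(1+\frac1n\Big)f(t-\theta)-\frac1n f\big(t-(n+1)\theta\big).$$

Between consecutive integers $\theta$, define $K_{\theta,n}$ by interpolating linearly in $\theta^2$. This filter uses only samples dated $t-\lfloor\theta\rfloor$ or earlier, and $K_{0,n}$ is the identity.

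***Lemma 2***. For all $\theta,\theta'\ge0$,

$$\|K_{\theta,n}f\|\le\Big(1+\frac2n\Big)\|f\|,\qquad \|\mathcal I(K_{\theta,n}-K_{\theta',n})f\|\le n\,|\theta^2-\theta'^2|\,\|f\|.$$

**Proof.** The first bound is immediate. Let $q(t)=\mathcal If(t)-\mathcal If(t-1)$, so that $|q(t)-q(s)|\le|t-s|\,\|f\|$. For integer $\theta$,

$$\mathcal I(K_{\theta,n}-K_{\theta+1,n})f(t)=\frac1n\sum_{l=0}^n\big[q(t-\theta)-q(t-(n+1)\theta-l)\big].$$

Its modulus is at most $(n+1)(\theta+\frac12)\|f\|\le n(2\theta+1)\|f\|$. Interpolation and the triangle inequality give the general case. ∎

### B. Linear controllers

**Controller A (absolute sensing).** Put $\theta_i=\sqrt{Mi}$ and

$$u_i=K_{\theta_i,n}w_0-K_{1,n}w_i,\qquad i\in\mathcal N.$$

This is implementable because $\lfloor\theta_i\rfloor\ge d(0,i)+1$.

**Controller B ($k$ stages, $\tau$-fast topology).** Take $L_0,\dots,L_k$ attaining (3), and put $\theta_j=1+\lfloor\tau(L_j)\rfloor$. With the convention $w_l=w_0$ for $l<0$, define

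$$\bar w_i^{\,j}=\frac1{L_j}\sum_{r=0}^{L_j-1}w_{i-r}\quad(0\le j<k),\qquad \bar w_i^{\,k}=w_0,$$

$$u_i=\sum_{j=1}^kK_{\theta_j,n}\big(\bar w_i^{\,j}-\bar w_i^{\,j-1}\big). \tag{6}$$

The $j$th difference in (6) is a linear combination of signals $g_l$ with $0\le i-l<L_j$. For these, $d(l,i)<\theta_j$, so (6) is implementable.

### C. Algorithm of hierarchical nonlinear control

**Controller C (bidirectional $\tau$-fast topology).** For $0\le h\le H$, let $V_h$ be the set of multiples of $2^h$ in $[0,N]$. Thus $V_0$ contains all vehicles and $V_H=\{0\}$. Call $m\in V_h$ a *parent* of $c\in V_{h-1}$, and $c$ a *child* of $m$, if $|m-c|\le2^{h-1}$. Each $c$ has one or two parents. If $c\in V_h$, its only parent is $c$ itself.

Each $m\in V_h$ carries a virtual disturbance $w_m^h$ and a virtual input $u_m^h$.

*(I) Initialization:* Choose $\eta\in(0,1]$. Set $w_i^0=w_i$ and $u_0^H=0$. For $1\le h\le H$, set

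$$\theta_h=1+\lfloor\tau(2^{h+1})\rfloor,\qquad n_h=\Big\lceil\frac{2S_1}{\eta\,\xi_{h-1}}\Big\rceil,\qquad K_h=K_{\theta_h,n_h}.$$

*(II) Iteration:* At each time $t$, perform the following for $h=H,\dots,1$.

1) For $c\in V_{h-1}$, evaluate $z_c^h=K_hw_c^{h-1}$. This uses only past values.

2) Set $w_0^h=z_0^h$. For $m\in V_h\setminus\{0\}$, let $\bar z$ and $\rho$ be the midpoint and radius of the smallest real interval containing the values $z_c^h$ of its children. Set

$$w_m^h=\bar z-\operatorname{sat}_\rho(u_m^h). \tag{7}$$

3) For $c\in V_{h-1}$, average over its parents $m$:

$$u_c^{h-1}=\operatorname{mean}_m\big(u_m^h+w_m^h-z_c^h\big). \tag{8}$$

Finally, apply $u_i=u_i^0$. By (8), $u_0^h=0$ at every level.

**Remark 1.** Rule (7) is the only nonlinearity. If a group already has a large positive input, it adopts the smallest of its children's disturbances, so every correction in (8) lowers the input. A large negative input is treated symmetrically. Hence the inputs of successive levels do not add up, as they do in (6). The signals $w_m^h$ cannot be measured individually, but the proof of Theorem 4 shows that only their differences are needed.

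## IV. Performance Analysis and Fundamental Limits

### A. Analysis under absolute sensing

***Theorem 1***. Let $U>2W$ and $n=\lceil4W/(U-2W)\rceil$. For every topology,

$$\tfrac12WM\le E^*_{\rm abs}\le2nWM.$$

**Proof.** Controller A has $\|u\|\le2(1+2/n)W\le U$. It gives $x_0=\mathcal IK_{\theta_0,n}w_0$ and

$$x_i=\mathcal IK_{\theta_i,n}w_0+\mathcal I(1-K_{1,n})w_i,\qquad i\in\mathcal N.$$

Since $\theta_i^2-\theta_{i-1}^2=M\ge4$, Lemma 2 yields $\|e\|\le n(M+2)W\le2nWM$.

For the lower bound, let $d=d(0,i)$. Compare the runs $w_0\equiv W$ and $w_0\equiv-W$, with undisturbed followers. By Lemma 1, $u_i(0),\dots,u_i(d)$ agree in the two runs, and so does $x_i(d+2)$. However, $x_0(d+2)=\pm W(d+1)(d+2)/2$. Since $|x_0-x_i|\le iE$, we obtain $iE\ge W(d+1)^2/2$. ∎

**Remark 2.** The lower bound uses only the fact that follower $i$ has not yet heard from the leader. It therefore also constrains the nonlinear vehicles and the DMPC of [1] when the leader maneuvers without notice.

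### B. Unidirectional topologies and linear control

***Theorem 2***. Let the topology be $\tau$-fast, $U>2kW$, and $n=\lceil4kW/(U-2kW)\rceil$. Then

$$E^*\le E^*_{\rm lin}\le16nkW\Lambda_k.$$

**Proof.** Controller B has $\|u\|\le2k(1+2/n)W\le U$. The differences in (6) sum to $w_0-w_i$, so

$$x_i-x_0=\sum_{j=1}^k\mathcal I(K_{\theta_j,n}-1)\big(\bar w_i^{\,j}-\bar w_i^{\,j-1}\big),\qquad 0\le i\le N.$$

For every $j$ we have $\|\bar w_{i-1}^{\,j}-\bar w_i^{\,j}\|\le2W/L_j$. Subtracting the identities for $i-1$ and $i$ and using Lemma 2 gives

$$\|e_i\|\le\sum_{j=1}^k n\theta_j^2\,\frac{4W}{L_{j-1}}.$$

A $\tau$-fast topology has $\tau(1)\ge1$, so $\theta_j\le2\tau(L_j)$. The bound follows. ∎

The next theorem shows that the input cost of $2W$ per stage cannot be avoided.

***Theorem 3***. Let the topology be $\tau$-slow and $U<2(k+1)W$. There is $c>0$, depending only on $k$ and $U/W$, such that

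a) $E^*\ge cW\Lambda_k$ if the topology is unidirectional;

b) $E^*_{\rm lin}\ge cW\Lambda_k$ if it is bidirectional.

**Proof.** Rescale so that $W=1$. Take an admissible controller of the stated class with finite worst-case error $E$. The choices $g_1(0)=\pm2$ give $e_1(2)=\pm2-u_1(0)$, so $E\ge2$. Put

$$\eta=1-\frac{U}{2k+2},\qquad \nu=\Big\lceil\frac{2U}\eta\Big\rceil,\qquad \mu=4(\nu k+1),\qquad C=\frac{2048\,\nu\mu^2}{\eta}.$$

Suppose that $CE<\Lambda_k$. We construct a disturbance that forces an input above $U$, which proves the theorem with $c=1/C$.

*Step 1: Scales.* Slowness gives $\tau(1)\le1$, hence $\tau(r)\le r$. Put $L_0=1$. For $1\le j\le k$, let $L_j$ be the largest $L\le N$ with $\tau(L)^2\le CEL_{j-1}$. This sequence is nondecreasing, and $L_k<N$ because $CE<\Lambda_k$. By maximality,

$$4\tau(L_j)^2\ge\tau(L_j+1)^2>CEL_{j-1}. \tag{9}$$

Put $\ell_j=\lceil L_j/\mu\rceil$. Since $\tau(L_j)\le\mu\tau(\ell_j)$, we get $\tau(\ell_j)^2>512\nu E\ell_{j-1}/\eta$. Let $T_j$ be the largest power of two not exceeding $\tau(\ell_j)/4$. The $T_j$ are nondecreasing positive integers, and

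$$4T_j\le\tau(\ell_j),\qquad T_j^2\ge8\nu E\ell_{j-1}/\eta,\qquad 1\le j\le k. \tag{10}$$

Choose also a power of two $T_{k+1}\ge T_k$ with $T_{k+1}^2\ge4EN/\eta$.

By (9), $N\ge\tau(L_1)\ge\mu$, so $\ell_k\le2N/\mu$. The construction below uses indices at most $2\ell_k+2\nu k\ell_k\le N$, so it fits in the platoon.

*Step 2: Time averages.* Define

$$\langle f\rangle_{t,T}=T^{-2}\sum_{p,p'=0}^{T-1}f(t+p+p'),$$

a weighted average over $[t,t+2T-2]$. By (1),

$$T^2\langle u_i+w_i\rangle_{t,T}=x_i(t+2T)-2x_i(t+T)+x_i(t).$$

Whenever $\|w\|\le1$, it follows that

$$\big|\langle u_i+w_i\rangle_{t,T}-\langle u_m+w_m\rangle_{t,T}\big|\le4E\,|i-m|/T^2. \tag{11}$$

If $T'$ divides $T$, then $\langle f\rangle_{t,T}$ is the mean of $\langle f\rangle_{t+(p+p')T',\,T'}$ over $0\le p,p'<T/T'$. All these shorter averages are taken within $[t,t+2T-2]$.

*Step 3: Induction.* Put $\beta_j=(2-2\eta)(k+1-j)$. We prove the following for $j=k,\dots,0$.

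> $(P_j)$ There are a disturbance with $\|w\|\le1$, a window $I_j\subseteq\mathcal N$ of length $\ell_j$, and a time $t\ge0$ such that every $i\in I_j$ has $w_i=-1$ on $[t,t+2T_{j+1}-2]$ and $\langle u_i\rangle_{t,T_{j+1}}>\beta_j$.

For $(P_k)$, take $w_0\equiv1$, $w_i\equiv-1$ for all followers, $t=0$ and $I_k=[1,1+\ell_k]$. Then (11) with $m=0$ gives $\langle u_i\rangle_{0,T_{k+1}}\ge2-\eta>\beta_k$.

Assume $(P_j)$ with $j\ge1$. By (10), the delay of $I_j$ is at least $4T_j$. We choose $a\le m<b$ such that

$$[a,b-1]\subseteq I_j,\qquad d(a,m)\ge2T_j,\qquad d(b,m)\ge2T_j. \tag{12}$$

In case a), let the pair $(a,m)$ attain the delay of $I_j$, and put $b=m+1$, so that $d(b,m)=\infty$. In case b), let $(a,b)$ attain it. Since $d(a,\cdot)$ changes by at most one between consecutive vehicles, some $m$ between $a$ and $b$ has $d(a,m)=2T_j$. Symmetry and the triangle inequality then give (12).

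By Step 2, there is an interval $J=[t',t'+2T_j-2]$, inside the time interval of $(P_j)$, with $\langle u_m\rangle_{t',T_j}>\beta_j$. Raise $w$ from $-1$ to $+1$ on $[a,b-1]\times J$. Among the relative disturbances, this changes only $g_a$ and $g_b$, and only on $J$. By (12) and Lemma 1, $u_m$ is unchanged on $J$.

Next, let $B_1,\dots,B_\nu$ be consecutive disjoint windows of length $\ell_{j-1}$, starting at $m+1$. Their members lie within $2\nu\ell_{j-1}$ of $m$. Let $\delta^r$ be the change that resets the current disturbance to $-1$ on $B_r\times J$.

In case a), no $\delta^r$ affects $u_m$. In case b), the functional $\phi(w)=\langle u_m\rangle_{t',T_j}$ is linear and has norm at most $U$. The $\delta^r$ have disjoint supports, so $\|\sum_r\pm\delta^r\|\le2$ for all signs. Hence $\sum_r|\phi(\delta^r)|\le2U$.

In both cases, some $\delta^r$ changes $\langle u_m\rangle_{t',T_j}$ by at most $2U/\nu\le\eta$. Apply this one change and set $I_{j-1}=B_r$. On $J$ we now have $w_m=1$, and $w_i=-1$ for $i\in I_{j-1}$. For these $i$, (10) and (11) give

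$$\langle u_i\rangle_{t',T_j}\ge\langle u_m\rangle_{t',T_j}+2-\eta>\beta_j+2-2\eta=\beta_{j-1}.$$

This proves $(P_{j-1})$. Since $\beta_0=U$, statement $(P_0)$ contradicts admissibility. ∎

**Remark 3.** Replacing $\tau$ by $\kappa\tau$ multiplies $\Lambda_k$ by $\kappa^2$. Suppose that the topology is $\tau$-fast and $\kappa\tau$-slow for a fixed $\kappa>0$, and that $2k<U/W<2k+2$. Theorems 2 and 3 then give $E^*\asymp W\Lambda_k$ in the unidirectional case, and $E^*_{\rm lin}\asymp W\Lambda_k$ in the bidirectional case.

### C. Bidirectional topologies and nonlinear control

***Theorem 4***. On a bidirectional $\tau$-fast topology, Controller C is implementable, and every bounded disturbance gives

$$\|u\|\le2\exp(\eta)\,\|w\|,\qquad \|e\|\le\frac{410}{\eta}\,S_1^2\,\|w\|. \tag{13}$$

Hence, if $U>2W$, then $E^*\le410\,WS_1^2/\eta$ with $\eta=\min\{1,\ln(U/(2W))\}$.

**Proof.** *Step 1: Information.* For $m\in V_h\setminus\{0\}$, put $g_m^h=w_{m-2^h}^h-w_m^h$, so that $g_m^0=g_m$. We prove by induction on $t$ that, at every level $h$:

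(i) $g_m^h(t)$ is known to $m$ at time $t+1$;

(ii) $u_m^h(t)$ is known at time $t$ to every $i$ with $|i-m|\le2^h$.

Assume (i) for earlier times. Then $(K_hg_c^{h-1})(t)$ is known to $c$ at time $t-\theta_h+1$. If $|i-c|\le2^{h+1}$, then $d(c,i)\le\theta_h-1$, so it is known to $i$ at time $t$. These quantities are the differences of consecutive $z_c^h(t)$. Thus every $i$ with $|i-m|\le2^h$ knows, at time $t$, all differences between the values $z_c^h(t)$ of the children of $m\in V_h$.

Statement (ii) is trivial at level $H$. Suppose that it holds at level $h\ge1$. By step 2) of the algorithm, for each child $c$ of $m$ the quantity

$$\zeta_{m,c}=w_m^h(t)-z_c^h(t)$$

depends only on those differences and on $u_m^h(t)$. It is therefore known at time $t$ to every $i$ with $|i-m|\le2^h$. If $|i-c|\le2^{h-1}$, this condition holds for each parent $m$ of $c$. Then (8) gives (ii) at level $h-1$.

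For $h\ge1$, the common child $c=m-2^{h-1}$ gives $g_m^h(t)=\zeta_{m-2^h,c}-\zeta_{m,c}$, which is known to $m$ at time $t$. For $h=0$, (i) holds by the definition of $\mathcal K_m(t+1)$. This completes the induction. By (ii) at level zero and Lemma 1, the controller is implementable.

*Step 2: Inputs.* Put $A=\exp(\eta)\|w\|$. Each $w_m^h(t)$ lies between the extreme values $z_c^h(t)$ of its children. By Lemma 2 and $\sum_h2/n_h\le\eta$, all signals $w_m^h$ and $z_c^h$ are bounded by

$$\|w\|\prod_{h=1}^H(1+2/n_h)\le A.$$

In particular, $\rho\le A$ in (7). For a parent $m\ne0$, the corresponding term in (8) satisfies

$$|u_m^h+w_m^h-z_c^h|\le|u_m^h-\operatorname{sat}_\rho(u_m^h)|+|\bar z-z_c^h|\le\max\{|u_m^h|,\rho\}.$$

For $m=0$, the term equals $z_0^h-z_c^h$ and is bounded by $2A$. Downward induction from $u_0^H=0$ gives $|u_m^h|\le2A$ at all levels.

*Step 3: Spacing errors.* Define virtual positions $x_m^h=\mathcal I(u_m^h+w_m^h)$, so that $x_i^0=x_i$. By (8),

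$$x_c^{h-1}=\operatorname{mean}_m x_m^h+\mathcal I(1-K_h)w_c^{h-1}. \tag{14}$$

By Lemma 2, the last term is bounded by $n_h\theta_h^2A$.

Let $G_h$ be the largest value of $\|x_m^h-x_{m'}^h\|$ over consecutive $m,m'\in V_h$, with $G_H=0$. Of two consecutive members of $V_{h-1}$, one is some $m\in V_h$. The parents of the other are either $m$ alone, or $m$ and a neighbor of $m$ in $V_h$. Hence (14) gives

$$G_{h-1}\le\tfrac12G_h+2n_h\theta_h^2A.$$

We have $\theta_h\le5\tau(2^{h-1})$ and $n_h\le3S_1/(\eta\,\xi_{h-1})$. Therefore

$$\|e\|=G_0\le4A\sum_{h=1}^H\frac{n_h\theta_h^2}{2^h}\le\frac{150AS_1}{\eta}\sum_{h=1}^H\xi_{h-1}=\frac{150AS_1^2}{\eta}.$$

Since $150\exp(1)<410$, (13) follows. ∎

***Theorem 5***. Let the topology be bidirectional and $\tau$-slow. Let $q$ be the least power of two with $q\ge4U/W+2$. Then

$$E^*\ge\frac{WS_2}{64\,q}.$$

**Proof.** We first show that every window $[a,b]$ contains some $j>a$ with

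$$\min\{d(j,a),d(j,b)\}\ge T:=\lfloor D[a,b]/4\rfloor. \tag{15}$$

This is clear if $T=0$. If $T\ge1$ and (15) fails, every member of the window is within delay $T-1$ of $a$ or of $b$. The last member within delay $T-1$ of $a$ is either $b$ or adjacent to a member within delay $T-1$ of $b$. Thus $d(a,b)\le2T-1$ and $D[a,b]\le4T-3$, a contradiction.

Rescale so that $W=1$, and take an admissible controller with finite error $E$. Let $P=\lfloor\log_qN\rfloor$. For $0\le p\le P$, put

$$T_p=\lfloor\tau(q^p)/4\rfloor+1,\qquad t_p=T_P-T_p,\qquad B_p=\tfrac12T_p(T_p+1)\ge\frac{\tau(q^p)^2}{32}.$$

Let $t^*=T_P+1$. A unit acceleration from time $t_p$ on changes a position at time $t^*$ by $B_p$. Call $(x_a(t^*)-x_b(t^*))/(b-a)$ the *mean error* of $[a,b]$. We use two operations.

*Stretching.* Suppose that $w=0$ from time $t_p$ on, and that $[a,b]$ has length $q^p$. Take $j$ as in (15). From time $t_p$ on, set $w_i=1$ for $i<j$ and $w_i=-1$ for $i\ge j$. Among the relative disturbances only $g_j$ changes, and $d(j,a),d(j,b)\ge T_p-1$. By Lemma 1, $u_a$ and $u_b$ are unchanged through time $t^*-2$. The mean error therefore rises by $2B_p/q^p$.

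*Refining.* Given a window of length $q^{p+1}$, reset $w$ to zero from time $t_p$ on. Earlier accelerations are unchanged, and later ones change by at most $2U+1$. The mean error falls by at most $(4U+2)B_p/q^{p+1}\le B_p/q^p$. Split the window into $q$ windows of length $q^p$ with shared endpoints, and keep one with the largest mean error. This choice loses nothing.

Start from $w=0$ and the window $[0,q^P]$, whose mean error is at least $-E$. Stretch it, and then refine and stretch for $p=P-1,\dots,0$. The final mean error is a single spacing error, so

$$E\ge-E+\sum_{p=0}^P\frac{\tau(q^p)^2}{32\,q^p}.$$

For $q^p\le2^h<q^{p+1}$, subadditivity gives $\xi_h^2\le(2^h/q^p)\,\tau(q^p)^2/q^p$. Summing yields $S_2\le q\sum_p\tau(q^p)^2/q^p$, which completes the proof. ∎

**Remark 4.** Since $S_2\le S_1^2\le HS_2$, Theorems 4 and 5 differ by at most a factor of order $\log N$. For $\tau(r)=r^\alpha$, both bounds have order $1$ if $\alpha<1/2$, and order $N^{2\alpha-1}$ if $\alpha>1/2$. At $\alpha=1/2$, the optimum lies between the orders $\log N$ and $\log^2N$. For power-law delays and $U>2W$, string stability is thus achievable exactly when $\alpha<1/2$.

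### D. String stability with bounded degree

***Theorem 6***. Fix $U>2W$.

a) There are bidirectional topologies with unit link delays and at most four neighbors per vehicle on which Controller C is string stable.

b) For any sequence of bidirectional topologies with bounded degree, $E^*_{\rm lin}\to\infty$ as $N\to\infty$.

c) For any sequence of unidirectional topologies with bounded in-degree, $E^*\to\infty$ as $N\to\infty$.

**Proof.** For a), we use a variant of the hierarchical networks of [15]. Link all consecutive vehicles. For each $p\ge1$, also link $i$ and $i+8^p$ whenever $8^p$ divides both and $8^{p+1}$ divides neither. Each vehicle gains at most two neighbors.

Let $f_p$ be the largest delay between consecutive multiples of $8^p$. Then $f_0=1$ and $f_{p+1}\le2f_p+6$, so $f_p\le7\cdot2^p-6$. An interval of length $r$ splits into maximal intervals of the form $[l8^p,(l+1)8^p]$, with at most 14 of each length $8^p\le r$. The delay across it is therefore at most

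$$14\sum_{8^p\le r}7\cdot2^p\le196\,r^{1/3}.$$

For this profile, $S_1\le196/(1-2^{-1/6})$ for all $N$, and Theorem 4 applies.

For b) and c), let $\Delta$ bound the in-degree. At most $(\Delta+1)^T$ vehicles can reach a given vehicle within delay $T$. Hence the topology is $\tau$-slow for $\tau(r)=\log_{\Delta+1}(r+1)$. Fix $k$ with $U<2(k+1)W$. Since $\tau$ tends to infinity, any bound on $\Lambda_k$ successively bounds $L_1,\dots,L_k=N$ in (3). Thus $\Lambda_k\to\infty$, and Theorem 3 applies. ∎

### E. Heterogeneous powertrain dynamics

As in [1], let each follower have its own first-order lag,

$$u_i(t+1)=(1-\lambda_i)u_i(t)+\lambda_i\hat u_i(t),\qquad u_i(0)=0,\qquad 0<\lambda\le\lambda_i\le1. \tag{16}$$

The constants $\lambda_i$ are known, and the input constraint is now $\|\hat u\|\le U$.

***Theorem 7***. Under (16), all the lower bounds above remain valid. For any $\varepsilon\in(0,1]$, an upper bound proved for the input limit $U/(1+2\varepsilon)$ remains valid after adding $2U/(\varepsilon\lambda^2)$.

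**Proof.** The lag can be regarded as part of the controller. It preserves the input bound, the information constraint and linearity, which proves the first claim.

Write $F_\gamma=\gamma/(z-1+\gamma)$, where $z$ is the forward shift. For $0<\gamma\le1$, this filter has peak gain one. Let $\tilde u$ be the input designed for the smaller limit, and command

$$\hat u_i=(1+\varepsilon-\varepsilon F_{\varepsilon\lambda_i})\tilde u_i.$$

Then $\|\hat u\|\le U$. Both $\hat u_i(t)$ and $u_i(t)$ are functions of $\mathcal K_i(t)$, so the reconstruction in Lemma 1 still applies. A direct calculation gives

$$1-F_{\lambda_i}(1+\varepsilon-\varepsilon F_{\varepsilon\lambda_i})=\frac{(z-1)^2}{\varepsilon\lambda_i^2}F_{\lambda_i}F_{\varepsilon\lambda_i}.$$

Since $\mathcal I=(z-1)^{-2}$, each position changes by at most $U/(\varepsilon\lambda^2)$. ∎

**Remark 5.** The conditions on $U$ in the upper bounds are strict, so the lags change none of the growth rates. Those bounds hold for every bounded signal $w$, including state-dependent ones. Variations of nonlinear drag may therefore be included in $w_i$ for as long as the total stays within $W$. The lower bounds assume that speeds are unconstrained.

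## V. Results for Typical Topologies

Consider $\tau(r)=\lceil r^\alpha/R\rceil$ with $0<\alpha\le1$ and an integer $R\ge1$. Put $\sigma_j=\sum_{l=1}^j(2\alpha)^{-l}$, so that $\sigma_0=0$ and $2\alpha\sigma_j=1+\sigma_{j-1}$.

A minimizer of (3) satisfies $L_j^{2\alpha}\le R^2\Lambda_kL_{j-1}$, which gives $N\le(R^2\Lambda_k)^{\sigma_k}$. Conversely, the choice $L_j=\lceil N^{\sigma_j/\sigma_k}\rceil$ satisfies $L_j^{2\alpha}\le4N^{1/\sigma_k}L_{j-1}$. Hence

$$\max\{1,\,N^{1/\sigma_k}/R^2\}\le\Lambda_k\le2+8N^{1/\sigma_k}/R^2.$$

Unit-delay links to the $R$ nearest predecessors, or to the $R$ nearest vehicles on both sides, give $D[a,b]=\lceil(b-a)/R\rceil$. This is the case $\alpha=1$, for which

$$\gamma_k:=1/\sigma_k=2^k/(2^k-1).$$

Substitution in (2) and (4) gives $M\asymp S_1^2\asymp S_2\asymp1+N/R^2$. Adding a leader broadcast to the unidirectional topology gives $M=4$, but reduces window delays by at most a factor of two. Table I collects the results, with constants that depend only on $U/W$.

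TABLE I. ORDER OF THE OPTIMAL ERROR DIVIDED BY $W$, FOR $2k<U/W<2k+2$

| Topology | Absolute sensing | Relative sensing, linear control | Relative sensing, any control |
|---|---|---|---|
| $R$ predecessors | $1+N/R^2$ | $1+N^{\gamma_k}/R^2$ | $1+N^{\gamma_k}/R^2$ |
| $R$ predecessors and leader | $1$ | $1+N^{\gamma_k}/R^2$ | $1+N^{\gamma_k}/R^2$ |
| Bidirectional, range $R$ | $1+N/R^2$ | $1+N^{\gamma_k}/R^2$ | $1+N/R^2$ |
| Degree four (Theorem 6) | $1$ | unbounded | $1$ |

The first two rows with $R=1,2$ are the four example topologies of [1]. With relative sensing, their optimal errors have orders $N^2,N^{4/3},N^{8/7},\dots$ as $U/W$ passes $2,4,6,\dots$. The leader broadcast does not help here, because the leader has no measurement to send.

The table also gives the least range needed for string stability under relative sensing. It has order $N^{\gamma_k/2}$ for unidirectional or linear control, and order $\sqrt N$ for nonlinear bidirectional control.

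## VI. Conclusions

This paper relates the best achievable spacing error of a platoon to its sensors, communication delays and input limits. With relative sensing, unidirectional controllers and linear bidirectional controllers obey the same staircase law, and neither class is string stable at bounded degree. A nonlinear bidirectional controller is string stable with four neighbors per vehicle and any input limit above $2W$. For power-law delays, square-root growth is the exact threshold.

Two gaps remain within this model. Theorems 4 and 5 can differ by a logarithmic factor near square-root delay, and the staircase law is not determined when $U/W$ is exactly an even integer. The constants have not been optimized. Measurement noise, packet loss, speed limits and nonzero initial errors are not treated.
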